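\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\bA}{\mathbb A}
\newcommand{\bE}{\mathbb E}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\clip}{clip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Strong equilibria in finite-state mean field games\\ with common shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An equilibrium of a mean field game with common noise is called strong if it is adapted to that noise. We prove that discrete-time mean field games with finitely many states and actions have a strong equilibrium, for an arbitrary common noise and without monotonicity. In continuous time, a nonexplosive marked point process guarantees a strong equilibrium in all finite-state games if and only if each shock occurs at an atom of the conditional law of its date or carries a conditionally nonatomic mark. A L\'evy process does so if and only if it has no Gaussian part and its L\'evy measure is finite and nonatomic.
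\end{abstract}

\section{Introduction}

Large populations are exposed to shocks that hit everyone at once, such as changes in productivity, regulation, or the weather. The size of such a shock is usually modeled as a continuous random variable. Yet the general existence theorems for these models either restrict the shocks to countably many values, or let the population react to public randomness that is not part of the model. In this paper we ask when this additional randomness can be avoided.

Mean field games were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e, and Caines \cite{HMC}. An agent optimizes against the flow of distributions of the population, and in equilibrium this flow is generated by the optimal behavior. With a common noise the flow is random. Carmona, Delarue, and Lacker \cite{CDL} call an equilibrium \emph{strong} if the flow is a function of the common noise. They discretize the noise, solve the discretized games, and take a limit in distribution. Adaptedness may be lost in the limit, and the result is a \emph{weak} equilibrium. They obtain strong equilibria only under additional assumptions, which include monotonicity. To our knowledge, existence of strong equilibria without structural assumptions has remained open even in discrete time with finitely many states and actions, once the shocks have a continuous distribution.

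We answer this question for games with finitely many individual states. In discrete time with finitely many actions, a strong equilibrium always exists. The same is true for compact action sets when agents see the current shock before they act (Theorem~\ref{thm:discrete}). In continuous time we consider shocks that arrive at random dates, with no bound on their expected number or on the length of the horizon. We give a condition on the shocks that is necessary and sufficient for all games to have a strong equilibrium (Theorem~\ref{thm:mpp}), and we classify the L\'evy processes with this property (Theorem~\ref{thm:levy}). For example, Poisson shocks with Gaussian sizes guarantee existence, however the sizes enter the payoffs. Poisson shocks of a fixed size do not.

The existence proofs adapt the method that Jacobovic, Levy, and Solan \cite{JLS} developed for Bayesian games with nested information. There, players are ordered by what they know. Here, successive dates take the place of the players. The method has two parts. The first is a discrete approximation of the hierarchy of beliefs, which yields approximate equilibria. The second selects accumulation points of these approximations, from the least informed level to the most informed one, using the measurable choice theorem of Mertens \cite{Mertens}. Random dates create a difficulty that is absent from \cite{JLS}: each level passes infinitely many constraints to the next one. Lemma~\ref{lem:select} deals with this difficulty, and our counterexamples show that, for marked point processes, its hypothesis is the right one.

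\paragraph*{Structure of the paper.}
Section~\ref{sec:lit} reviews earlier work. Section~\ref{sec:model} contains the models and the results, and Section~\ref{sec:force} explains the arguments informally. Existence is proved in Section~\ref{sec:exist} and nonexistence in Section~\ref{sec:nonexist}. Section~\ref{sec:disc} lists open questions.

\section{Literature on Strong Equilibria and on the Removal of Public Randomization}\label{sec:lit}

\paragraph*{Strong equilibria.}
Strong equilibria are known to exist under monotonicity conditions (Carmona et al.~\cite{CDL}, Ahuja \cite{Ahuja}, Cardaliaguet et al.~\cite{CDLL}, and recently Bayraktar et al.~\cite{BHYY}), under translation invariance (Lacker and Webster \cite{LW}), and under submodularity (Dianetti et al.~\cite{DFFN}). Lacker and Le Flem \cite{LLF} review these results and the role of weak equilibria. In economics, models of this type are known as anonymous sequential games with aggregate uncertainty (Bergin and Bernhardt \cite{BB}).

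A second line of work restricts the noise instead of the payoffs. In games of optimal stopping, Dumitrescu, Leutscher, and Tankov \cite{DLT} work in discrete time with a finite probability space for the common noise, and Ferrari and Pajola \cite{FP} let the noise be generated by a countable partition.

\paragraph*{Finite-state games.}
Bertucci, Lasry, and Lions \cite{BLL} study common jumps through the master equation, and Bayraktar et al.~\cite{BCCD} obtain a unique equilibrium from a specific nondegenerate noise on the simplex. The two works closest to ours are the following. Belak, Hoffmann, and Seifried \cite{BHS} prove existence when the shocks take finitely many values and occur at deterministic dates. Neumann and Seifried \cite{NS} allow random dates. They obtain equilibria for a bounded number of shocks and a short horizon, and approximate equilibria for an unbounded number of shocks. Theorem~\ref{thm:mpp} removes the restriction to finitely many values. For random dates, it removes the restrictions on the horizon and on the number of shocks when the marks are nonatomic, and shows that without marks there is no general existence theorem.

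\paragraph*{Removal of public randomization.}
Mertens and Parthasarathy \cite{MP} used the theorem of \cite{Mertens} to construct equilibria of discounted stochastic games, and \cite{JLS} brought it to Bayesian games. Iterated conditional laws along a filtration go back to Hoover and Keisler \cite{HK}, and their discretization appears in Shmaya and Solan \cite{SS}. Duggan \cite{Duggan} and He and Sun \cite{HS} use a conditionally nonatomic component of the state to convexify continuation payoffs in stochastic games. Our marks serve the same purpose. Random subsequences are a standard device in mathematical finance, see Kabanov and Stricker \cite{KS}. Our counterexample is in the spirit of Harris, Reny, and Robson \cite{HRR}, in that the signal which could coordinate the players vanishes exactly in equilibrium.

\section{The Model and Main Results}\label{sec:model}

\noindent\textbf{Notations.}
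We fix a complete probability space $(\Omega,\cF,\bP)$. All sub-$\sigma$-fields contain the null sets, and relations between random variables hold almost surely. The set $\Delta(E)$ of probability distributions on a Polish space $E$ carries the weak topology, and $\|\cdot\|$ is the supremum norm. Throughout, $X$ is a finite set of \emph{states}, $A$ is a compact metric space of \emph{actions}, and $m_0\in\Delta(X)$ is the initial distribution. For $m\in\Delta(X)$ and $\alpha\in\Delta(A)^X$, the induced distribution on $X\times A$ is $m\otimes\alpha$. Functions of an action are extended to mixed actions by integration.

\subsection{Discrete time}

\begin{definition}[Discrete-time game]\label{def:discrete}
A \emph{discrete-time game} consists of $X$, $A$, $m_0$, and the following data.
\begin{itemize}
\item $\sigma$-fields $\cF_0\subseteq\cG_0\subseteq\cF_1\subseteq\cG_1\subseteq\cdots$.
\item For each $n\ge0$, a transition $P_n(x,a,\nu)\in\Delta(X)$ and a reward $r_n(x,a,\nu)\in\bR$. Both are $\cG_n$-measurable in $\omega$ and continuous in $(x,a,\nu)\in X\times A\times\Delta(X\times A)$. There is a constant $M\geq 1$ with $\sum_n\|r_n\|\le M$ for every $\omega$.
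\end{itemize}
\end{definition}

The agents know $\cF_n$ when they act at stage $n$, and the consequences of their actions are determined by $\cG_n$. The argument $\nu$ is the distribution of states and actions in the population. Finite-horizon and discounted games with bounded rewards are both included.

A \emph{policy} is a sequence $\beta=(\beta_n)$ of $\cF_n$-measurable random elements of $\Delta(A)^X$. A \emph{flow} is a sequence $\nu=(\nu_n)$ of $\cF_n$-measurable random elements of $\Delta(X\times A)$. Given the common noise, the law of an agent who uses $\beta$ against $\nu$ satisfies
\[
p_0=m_0,\qquad p_{n+1}=\sum_x p_n(x)P_n(x,\beta_n(x),\nu_n),
\]
and her payoff is $\bE\sum_n\sum_xp_n(x)\,r_n(x,\beta_n(x),\nu_n)$.

\begin{definition}[Strong equilibrium]
A policy $\alpha$ and a flow $\nu$ form a \emph{strong equilibrium} if $\alpha$ maximizes the payoff against $\nu$, and the resulting laws satisfy $\nu_n=p_n\otimes\alpha_n$ for every $n$.
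\end{definition}

When $A$ is infinite we use the following condition.
\begin{description}
\item[A1:] For each $n$ there are countably many events $D_1,D_2,\ldots\in\cG_n$ and a real $\cF_{n+1}$-measurable random variable $\theta$ with two properties. On each $D_i$, every $\cG_n$-measurable random variable coincides with an $\cF_n$-measurable one. Outside $\bigcup_iD_i$, the conditional law of $\theta$ given $\cG_n$ is nonatomic.
\end{description}
Condition \textbf{A1} holds, with $D_1=\Omega$, whenever $\cG_n=\cF_n$ for all $n$. In that case it places no restriction on the filtration $(\cF_n)$.

\begin{theorem}[Existence in discrete time]\label{thm:discrete}
A discrete-time game has a strong equilibrium if $A$ is finite or if \textbf{A1} holds.
\end{theorem}

\subsection{Continuous time}

Fix a horizon $T>0$. The common noise is a right-continuous filtration $(\cH_t)_{t\in[0,T]}$.

\begin{definition}[Continuous-time game]\label{def:cont}
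A \emph{continuous-time game} consists of $X$, $A$, $m_0$, and the following uniformly bounded data, all continuous in $(a,m)\in A\times\Delta(X)$.
\begin{itemize}
\item Predictable rates $q_t(x,a,m)\in\bR^X$, Lipschitz in $m$ uniformly in the other variables. The coordinates of $q_t(x,a,m)$ sum to zero, and those other than $x$ are nonnegative.
\item A predictable running reward $f_t(x,a,m)$ and an $\cH_T$-measurable terminal reward $g(x,m)$.
\end{itemize}
\end{definition}

A policy is now a predictable process $\beta$ with values in $\Delta(A)^X$, and a flow is an adapted c\`adl\`ag process $m$ with values in $\Delta(X)$. The law of the agent solves
\begin{equation}\label{eq:kolm}
p_0=m_0,\qquad \dot p_t=\sum_xp_t(x)\,q_t(x,\beta_t(x),m_t),
\end{equation}
and her payoff is
\[
\bE\Big[\int_0^T\sum_xp_t(x)f_t(x,\beta_t(x),m_t)\,dt+\sum_xp_T(x)g(x,m_T)\Big].
\]
A \emph{strong equilibrium} is a pair $(\alpha,m)$ such that $\alpha$ is optimal against $m$ and generates $p=m$. We say that the noise \emph{guarantees strong equilibria} if every continuous-time game over it has one.

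Our main case is that of a \emph{marked point process}. This is a sequence of dates $0=T_0\le T_1\le\cdots\le T$ together with marks $\theta_1,\theta_2,\ldots$ in a standard Borel space, which we identify with a Borel subset of $\bR$. The dates increase strictly until they reach $T$, which happens after finitely many steps. The pairs $(T_n,\theta_n)$ with $n\ge1$ and $T_n<T$ are the \emph{shocks}, and $(\cH_t)$ is the filtration they generate. When $T_n=T$, the mark $\theta_n$ is a fixed dummy value. Put
\begin{equation}\label{eq:fields}
\cF_n=\sigma(T_j,\theta_j:1\le j\le n),\qquad \cG_n=\cF_n\vee\sigma(T_{n+1}).
\end{equation}
For such a noise we also let the shocks relocate the agents, as in \cite{BHS,NS}. A game may specify $J_n(x,m)\in\Delta(X)$, $\cF_n$-measurable and continuous in $m$. Eq.~\eqref{eq:kolm} then holds between shocks, and at a shock $p_{T_n}=\sum_xp_{T_n-}(x)J_n(x,m_{T_n-})$.

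\begin{description}
\item[A2:] For each $n\geq0$, almost surely at least one of the following holds: $T_{n+1}$ is an atom of its conditional law given $\cF_n$, or the conditional law of $\theta_{n+1}$ given $\cG_n$ is nonatomic.
\end{description}
The first alternative holds almost surely on $\{T_{n+1}=T\}$, so \textbf{A2} concerns only actual shocks.

\begin{theorem}[Marked point processes]\label{thm:mpp}
A marked point process guarantees strong equilibria if and only if it satisfies \textbf{A2}.
\end{theorem}

\begin{theorem}[L\'evy processes]\label{thm:levy}
The completed natural filtration of a L\'evy process in $\bR^d$ guarantees strong equilibria if and only if the process has no Gaussian part and its L\'evy measure is finite and nonatomic.
\end{theorem}

\begin{remark}[The marks are not a correlation device]
In \textbf{A1} and \textbf{A2}, the nonatomic variable may affect all later rewards, transitions, and shocks in an arbitrary measurable way. No part of it is assumed to be irrelevant to payoffs.
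\end{remark}

\begin{remark}[Tightness]
The games that prove necessity in Theorems~\ref{thm:mpp} and~\ref{thm:levy} have six states, $A=[-1,1]$, quadratic costs, and no relocations. The population enters only through a terminal reward that is Lipschitz in $m$. Finiteness of $X$ cannot be dropped from Theorem~\ref{thm:discrete}: Proposition~\ref{prop:countable} gives a two-stage game with countably many states and $\cG_n=\cF_n$ that has no strong equilibrium.
\end{remark}

\section{The Driving Force Behind the Proofs}\label{sec:force}

This section is informal and is not used later.

\paragraph*{Approximate equilibria: beliefs about later beliefs.}
An agent at stage $n$ cares about the data of later stages, about what the population will believe about them at stage $n+1$, and so on. Since information increases with time, in a game with $k$ stages this hierarchy has only $k$ levels. Rounding them one by one, backwards, gives a game on a countable tree, where a fixed point theorem applies.

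\paragraph*{Exact equilibria: keeping finitely many promises.}
The approximate equilibria may oscillate as functions of the shocks, so we let the convergent subsequence depend on the shocks. The freedom in doing so is limited, because the behavior already selected at stage $n$ must remain optimal. Suppose that $\cG_n=\cF_n$. That behavior then depends on the future only through the conditional expectation of the value vector $V_{n+1}\in\bR^X$. These are finitely many numbers, and Fatou's lemma in several dimensions provides accumulation points that preserve them.

\paragraph*{Random dates.}
An agent who waits for the next shock needs the expected value vector for each of its possible dates. Along a subsequence, these expectations converge at the countably many dates that have positive probability. Elsewhere they converge only weakly, so their limit is a convex combination of attainable values. A nonatomic mark makes the set of attainable values convex. Without such a mark, the forecasts made before the shock determine the behavior after it. This allows us to build a game in which a group must choose $+1$ or $-1$ at the shock, while all earlier forecasts of its choice must be zero.

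\section{Proofs of Existence}\label{sec:exist}

Sections~\ref{sec:approx}--\ref{sec:limit} prove Theorem~\ref{thm:discrete}, and Section~\ref{sec:cont} derives the sufficiency part of Theorem~\ref{thm:mpp}. Fix a discrete-time game. For $v\in\bR^X$ put
\[
Q_n(x,a,\nu,v)=r_n(x,a,\nu)+P_n(x,a,\nu)\cdot v,\qquad R_n=\bE\Big[\sum_{j\ge n}\|r_j\|\ \Big|\ \cF_n\Big].
\]
Note that $R_n\le M$ and $\bE R_n\to0$.

\subsection{A discrete approximation of the information structure}\label{sec:approx}

\begin{lemma}\label{lem:approx}
For every $k\ge1$ and $n\geq0$ there are $\cF_n$-measurable random elements $m^k_n\in\Delta(X)$, $\alpha_n^k\in\Delta(A)^X$, and $V_n^k\in\bR^X$, with $m_0^k=m_0$ and $\|V_n^k\|\le R_n+\frac1k$, such that the following holds. With $\nu_n^k=m_n^k\otimes\alpha_n^k$, for all $n<k$, $x\in X$, and $a\in A$,
\begin{align}
&\Big\|m_{n+1}^k-\sum_ym_n^k(y)P_n(y,\alpha_n^k(y),\nu_n^k)\Big\|\le\tfrac1k,\label{eq:a}\\
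&V_n^k(x)\ge\bE\big[Q_n(x,a,\nu_n^k,V_{n+1}^k)\mid\cF_n\big]-\tfrac1k,\label{eq:b}\\
&V_n^k(x)\le\bE\big[Q_n(x,\alpha_n^k(x),\nu_n^k,V_{n+1}^k)\mid\cF_n\big]+\tfrac1k.\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
Let $\delta=1/(2k^3M)$. By a \emph{rounding} of a random element of a separable metric space we mean the first point of a fixed dense sequence that lies within $\delta$ of it. The continuous pairs $(P,r)$ with $\|r\|\le M$ form a separable space under the metric $\sup(\|P-P'\|_1+|r-r'|)$. Let $c_n$ be a rounding of $(P_n,r_n)$, and let $c_{-1}$ be a constant.

Define $\cF_n$-measurable random elements $\varphi_n$, with countable ranges $\Phi_n$, backwards. Set $\varphi_k=c_{k-1}$. For $n<k$ set $\varphi_n=(c_{n-1},\pi_n)$, where $\pi_n\in\Delta(\Phi_{n+1})$ is a rounding, in the $\ell^1$ metric, of the conditional law of $\varphi_{n+1}$ given $\cF_n$.

A \emph{node} of depth $n$ is an element $e$ of $\Phi_0\times\dots\times\Phi_n$. For $n<k$, its last coordinate specifies a distribution $\pi^e$ on $\Phi_{n+1}$. Each $\varphi\in\Phi_{n+1}$ specifies a pair $(P^\varphi,r^\varphi)$. Let $\alpha$ assign an element $\alpha^e\in\Delta(A)^X$ to each node of depth less than $k$. Starting from $m^e=m_0$ at depth $0$, define
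\[
\nu^e=m^e\otimes\alpha^e,\qquad m^{(e,\varphi)}=\sum_xm^e(x)P^\varphi(x,\alpha^e(x),\nu^e).
\]
Starting from $V^e=0$ at depth $k$, define
\[
Q^e(x,a)=\sum_\varphi\pi^e(\varphi)\big[r^\varphi(x,a,\nu^e)+P^\varphi(x,a,\nu^e)\cdot V^{(e,\varphi)}\big],\qquad V^e(x)=\max_aQ^e(x,a).
\]
The values and the terms in brackets are bounded by $kM$. By induction and dominated convergence, $Q^e(x,a)$ is jointly continuous in $a$ and $\alpha$, where $\alpha$ carries the product topology. Associate with $\alpha$ the set of all $\alpha'$ such that each $\alpha'^e(x)$ is supported by the maximizers of $Q^e(x,\cdot)$. This correspondence has nonempty convex values and a closed graph. By the Kakutani--Fan--Glicksberg theorem it has a fixed point.

Let $m_n^k$, $\alpha_n^k$, $V_n^k$ be the objects of the fixed point at the random node $e=(\varphi_0,\dots,\varphi_n)$. Put $V_n^k=0$ for $n>k$, and let the objects not yet defined be constant. Eq.~\eqref{eq:a} holds because $c_n$ is within $\delta$ of $(P_n,r_n)$. In the formula for $Q^e(x,a)$, replacing $\pi^e$ by the true conditional law causes an error of at most $\delta kM$, and so does replacing $c_n$ by $(P_n,r_n)$. Hence
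\[
\big|Q^e(x,a)-\bE[Q_n(x,a,\nu_n^k,V_{n+1}^k)\mid\cF_n]\big|\le k^{-2},
\]
and the same holds with $\alpha_n^k(x)$ in place of $a$. Since $V^e(x)=Q^e(x,\alpha^e(x))\ge Q^e(x,a)$, this gives \eqref{eq:b} and \eqref{eq:c}. It also gives $\|V_n^k\|\le\bE[\|r_n\|+\|V_{n+1}^k\|\mid\cF_n]+k^{-2}$, from which the bound on $V_n^k$ follows by backward induction.
\end{proof}

\subsection{Selection of accumulation points}\label{sec:select}

Let $\Psi$ be a bounded correspondence from a standard Borel space $Z$ to $\bR^d$, with a Borel graph and nonempty compact values. For a probability distribution $\rho$ on $Z$, let $I(\rho)$ be the set of integrals $\int\psi\,d\rho$ of the Borel selectors $\psi$ of $\Psi$. We use three published results.
\begin{description}
\item[F1] (Fatou's lemma in several dimensions, see \cite{Artstein}.) Suppose that $\Psi(z)$ is the set of accumulation points of $(\psi_k(z))_k$, for uniformly bounded Borel maps $\psi_k$. Then every accumulation point of $(\int\psi_k\,d\rho)_k$ belongs to $I(\rho)$.
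\item[F2] (Convexity, see \cite{Aumann}.) If $\rho$ is nonatomic, then $I(\rho)$ is convex.
\item[F3] (Mertens \cite{Mertens}, with $\rho$ itself as the parameter.) The correspondence $I$ has compact values and a Borel graph. There is a Borel map $\gamma$ on $\mathrm{Gr}(I)\times Z$ such that $\gamma(\rho,u,z)\in\Psi(z)$ and $\int\gamma(\rho,u,z)\rho(dz)=u$ whenever $u\in I(\rho)$.
\end{description}

For a $\sigma$-field $\mathcal A$, an \emph{$\mathcal A$-subsequence} is a strictly increasing sequence of $\mathcal A$-measurable random indices. Let $(Y^k)$ be $\mathcal A$-measurable random elements of a compact metric space. If $Y$ is an $\mathcal A$-measurable accumulation point of $(Y^k)$, then $Y^k\to Y$ along an $\mathcal A$-subsequence: take as the $j$-th index the first one after its predecessor at which the distance to $Y$ is below $1/j$. Some such $Y$ exists by the Kuratowski--Ryll-Nardzewski selection theorem. Thus $(Y^k)$ always converges along an $\mathcal A$-subsequence. Moreover, an $\mathcal A$-measurable index may be substituted into a conditional expectation given any $\sigma$-field that contains $\mathcal A$, as one sees by partitioning $\Omega$ according to its value.

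\begin{lemma}\label{lem:select}
Assume \textbf{A1} and fix $n$. Let $(V^k)$ be $\cF_{n+1}$-measurable random elements of a compact cube $B\subset\bR^d$. There are an $\cF_n$-subsequence $(k_j)$ and an $\cF_{n+1}$-measurable accumulation point $V$ of $(V^{k_j})_j$ such that
\[
\bE[V^{k_j}\mid\cG_n]\longrightarrow\bE[V\mid\cG_n]\quad\text{weakly in }L^2.
\]
\end{lemma}

\begin{proof}
Let $(D_i)$ and $\theta$ be as in \textbf{A1}, and put $W^k=\bE[V^k\mid\cG_n]$. On $D_i$, the variable $W^k$ coincides with an $\cF_n$-measurable $W_i^k\in B$. The sequence $((W_i^k)_i)_k$ takes values in the compact space $B^\bN$, so it converges along an $\cF_n$-subsequence. Along a further deterministic subsequence, $W^k$ converges weakly in $L^2$ to a $\cG_n$-measurable $W$. These two extractions define $(k_j)$, and we relabel this subsequence by $k$. We still have $W^k=\bE[V^k\mid\cG_n]$.

Let $Z=B^\bN\times\bR$, and let $\Psi((v^k)_k,t)$ be the set of accumulation points of $(v^k)_k$. Its graph is defined by $\liminf_k\|v^k-v\|=0$, and is therefore Borel. Let $\rho$ be a regular conditional law of $\zeta=((V^k)_k,\theta)$ given $\cG_n$. By \textbf{F1}, almost surely all accumulation points of $(W^k)$ lie in $I(\rho)$.

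We claim that $W\in I(\rho)$. On $\bigcup_iD_i$ the bounded sequence $(W^k)$ converges almost surely, so its limit there is $W$, and the claim holds. Outside $\bigcup_iD_i$ the last marginal of $\rho$ is nonatomic, and hence so is $\rho$. There, $I(\rho)$ is convex and compact by \textbf{F2} and \textbf{F3}, and the distance from $W^k$ to $I(\rho)$ tends to zero. By Mazur's lemma there are convex combinations of $W^j,W^{j+1},\dots$ that converge almost surely to $W$ as $j\to\infty$. Their distance to $I(\rho)$ tends to zero as well, which proves the claim.

Set $V=\gamma(\rho,W,\zeta)$, with $\gamma$ as in \textbf{F3}. This is an $\cF_{n+1}$-measurable element of $\Psi(\zeta)$. As $(\rho,W)$ is $\cG_n$-measurable, $\bE[V\mid\cG_n]=\int\gamma(\rho,W,z)\rho(dz)=W$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:discrete}}\label{sec:limit}

\begin{lemma}\label{lem:exact}
Assume \textbf{A1}. There are $\cF_n$-measurable $(m_n,\alpha_n,V_n)$, $n\ge0$, starting from the given $m_0$, such that $\|V_n\|\le R_n$ and, with $\nu_n=m_n\otimes\alpha_n$, Eqs.~\eqref{eq:a}--\eqref{eq:c} hold for all $n$ with $0$ in place of $\frac1k$.
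\end{lemma}

\begin{proof}
We construct, by induction on $n$, an $\cF_n$-subsequence along which the triple $(m_n^k,\alpha_n^k,V_n^k)$ of Lemma~\ref{lem:approx} converges almost surely. Its limit will be $(m_n,\alpha_n,V_n)$. Each subsequence is extracted from the previous one, so earlier limits are retained. The triples lie in a fixed compact set, and for $n=0$ we take any convergent $\cF_0$-subsequence.

Suppose that stage $n$ is done. Apply Lemma~\ref{lem:select} to $(V_{n+1}^k)$ along the current subsequence. We obtain a further $\cF_n$-subsequence and an accumulation point $V_{n+1}$. The indices are $\cF_n$-measurable, and all but the first $n$ of them exceed $n$, so \eqref{eq:b} and \eqref{eq:c} remain valid along this subsequence. Since $P_n$ is $\cG_n$-measurable, the conditional expectation in \eqref{eq:c} equals
\[
\bE\Big[r_n(x,\alpha_n^k(x),\nu_n^k)+P_n(x,\alpha_n^k(x),\nu_n^k)\cdot\bE[V_{n+1}^k\mid\cG_n]\ \Big|\ \cF_n\Big].
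\]
The terms $r_n(\cdots)$ and $P_n(\cdots)$ are bounded and converge almost surely, and the inner conditional expectation converges weakly to $\bE[V_{n+1}\mid\cG_n]$. The whole expression therefore converges weakly in $L^2$ to $\bE[Q_n(x,\alpha_n(x),\nu_n,V_{n+1})\mid\cF_n]$. Weak limits preserve almost sure inequalities, so \eqref{eq:c} holds in the limit with no error. The same argument applies to \eqref{eq:b}, for each $a$.

Now extract an $\cF_{n+1}$-subsequence along which $V_{n+1}^k\to V_{n+1}$, and a further one along which $(m_{n+1}^k,\alpha_{n+1}^k)$ converges. Eq.~\eqref{eq:a} and the bounds $\|V_j^k\|\le R_j+\frac1k$ hold pointwise, so they pass to the limit along any subsequence. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Assume \textbf{A1}, and take $(m,\alpha,V)$ and $\nu$ from Lemma~\ref{lem:exact}. By \eqref{eq:a}, the laws generated by $\alpha$ against $\nu$ are $(m_n)$. Let $\beta$ be any policy, with laws $(p_n)$. The exact form of \eqref{eq:b} extends from a fixed action to the $\cF_n$-measurable mixed action $\beta_n(x)$. Indeed, this is immediate if $\beta_n(x)$ is supported by a fixed finite set, and the general case follows by projecting on finer and finer finite nets of $A$. Multiplying by $p_n(x)$ and summing gives
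\[
\bE[p_n\cdot V_n]\ge\bE\sum_xp_n(x)r_n(x,\beta_n(x),\nu_n)+\bE[p_{n+1}\cdot V_{n+1}].
\]
By \eqref{eq:c}, equality holds for $\beta=\alpha$. Since $\bE\|V_n\|\le\bE R_n\to0$, every policy yields at most $\bE[m_0\cdot V_0]$, and $\alpha$ yields exactly this amount. Thus $(\alpha,\nu)$ is a strong equilibrium.

Now let $A$ be finite. Consider a new game with state space $X\times A$, whose second coordinate starts at an arbitrary value, and in which stage $n$ is split in two. At stage $2n$ both $\sigma$-fields are $\cF_n$, there is no reward, and the action $a$ leads from $(x,a')$ to $(x,a)$. At stage $2n+1$ both $\sigma$-fields are $\cF_{n+1}$ and actions have no effect. An agent at $(x,a)$ receives $r_n(x,a,\nu)$ and her first coordinate is redrawn from $P_n(x,a,\nu)$, where $\nu\in\Delta(X\times A)$ is the current distribution of states. The new game satisfies \textbf{A1}, so it has a strong equilibrium. Let $\nu_n$ be its distribution of states at stage $2n+1$, which is $\cF_n$-measurable, and factor it measurably as $m_n\otimes\alpha_n$. In the original game, $\alpha$ generates $\nu$ and earns the equilibrium payoff of the new game. Every policy of the original game is available in the new game with the same payoff, so $\alpha$ is optimal.
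\end{proof}

\subsection{Proof of Theorem~\ref{thm:mpp}: sufficiency}\label{sec:cont}

We use the standard description of the filtration of a marked point process (Jacod \cite{Jacod}). With the notation \eqref{eq:fields}, $\cH_{T_n}=\cF_n$. Moreover, a process on $(0,T]$ with values in a Polish space is predictable if and only if, for each $n$, it coincides on $(T_n,T_{n+1}]$ with an $\cF_n\otimes\mathcal B([0,T])$-measurable process.

\paragraph*{Step 1: A2 implies A1.}
For rational $u\in(0,1)$, let $D_u$ be the event that $T_{n+1}$ equals the $u$-quantile of its conditional law given $\cF_n$. This quantile is $\cF_n$-measurable, so $D_u$ has the property required in \textbf{A1}. Every atom is a rational quantile. By \textbf{A2}, the conditional law of $\theta_{n+1}$ given $\cG_n$ is therefore nonatomic outside $\bigcup_uD_u$.

\paragraph*{Step 2: the play between two shocks.}
A \emph{plan} is a measurable map $b:[0,T]\to\Delta(A)^X$, defined up to null sets. The set $\bA$ of plans carries the usual compact metrizable topology of relaxed controls. In this topology, $b\mapsto\int_0^T\psi(t,b_t(x))\,dt$ is continuous for every bounded $\psi$ that is measurable in $t$ and continuous in $a$. We fix a jointly measurable version of $(t,b)\mapsto b_t$.

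Let $(q^n,f^n)$ be $\cF_n\otimes\mathcal B([0,T])$-measurable and coincide with $(q,f)$ on $(T_n,T_{n+1}]$. We regard these processes as taking values in the Polish space of continuous functions that satisfy the bounds of Definition~\ref{def:cont}, so $(q^n,f^n)$ satisfies these bounds too. Fix $\omega$. For $x\in X$, $b\in\bA$, and a continuous path $\mu:[T_n,T]\to\Delta(X)$, let $p^{x,b}[\mu]$ be the solution of
\[
p_{T_n}=\delta_x,\qquad\dot p_t=\sum_yp_t(y)\,q_t^n(y,b_t(y),\mu_t).
\]
These solutions are uniformly Lipschitz in $t$. They depend continuously on $(b,\mu)$, because every uniform limit of solutions solves the limiting linear equation, whose solution is unique. By Gronwall's inequality,
\[
\|p_t^{x,b}[\mu]-p_t^{x,b}[\mu']\|\le C\int_{T_n}^t\|\mu_s-\mu_s'\|\,ds
\]
for a constant $C$. Hence, for each $\nu\in\Delta(X\times\bA)$, Picard iteration yields a unique path $\mu^\nu$ with
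\begin{equation}\label{eq:mu}
\mu^\nu=\int p^{x,b}[\mu^\nu]\,\nu(dx,db),
\end{equation}
and this path is $\cF_n$-measurable in $\omega$. It is continuous in $\nu$. Indeed, if $\nu^j\to\nu$, then the paths $\mu^{\nu^j}$ are relatively compact, and each of their limit points solves \eqref{eq:mu}.

\paragraph*{Step 3: a discrete-time game.}
Consider the following game with state space $X$ and action space $\bA$. At stage $2n$ the $\sigma$-fields are $\cF_n\subseteq\cG_n$. With $p=p^{x,b}[\mu^\nu]$, the transition and the reward at $(x,b,\nu)$ are
\[
p_{T_{n+1}}\qquad\text{and}\qquad\int_{T_n}^{T_{n+1}}\sum_yp_t(y)f_t^n(y,b_t(y),\mu_t^\nu)\,dt.
\]
They are $\cG_n$-measurable, and continuous by Step 2. At stage $2n+1$ both $\sigma$-fields are $\cF_{n+1}$ and actions have no effect. With $m$ the current distribution of states, the transition is $J_{n+1}(x,m)$ if $T_{n+1}<T$ and $\delta_x$ otherwise. The reward is $g(x,m)\one_{\{T_n<T_{n+1}=T\}}$. The norms of all rewards sum to at most $T\|f\|+\|g\|$, and \textbf{A1} holds by Step 1. By Theorem~\ref{thm:discrete}, this game has a strong equilibrium. Denote its flow by $(\nu_j)$.

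\paragraph*{Step 4: back to continuous time.}
Write $\mu^n=\mu^{\nu_{2n}}$. Put $m_t=\mu_t^n$ on $[T_n,T_{n+1})$ and $m_T=m_{T-}$. For $t\in(T_n,T_{n+1}]$ define $\alpha_t(y)$ by
\[
\mu_t^n(y)\,\alpha_t(y)=\int p_t^{x,b}[\mu^n](y)\,b_t(y)\,\nu_{2n}(dx,db),
\]
and let it be a fixed action where $\mu_t^n(y)=0$. The process $\alpha$ is predictable. Integrating the equations of $p^{x,b}[\mu^n]$ against $\nu_{2n}$ shows that $m$ solves \eqref{eq:kolm} with $\beta=\alpha$ between shocks. Its jumps are the prescribed ones, by the definition of the odd stages. The same integration shows that the payoff of $\alpha$ against $m$ is the equilibrium payoff of the discrete-time game.

Finally, any predictable policy $\beta$ coincides on each $(T_n,T_{n+1}]$ with an $\cF_n$-measurable plan. Choosing these plans is a policy in the discrete-time game, and its payoff against $(\nu_j)$ equals the payoff of $\beta$ against $m$. Hence $\alpha$ is optimal, and $(\alpha,m)$ is a strong equilibrium.\qed

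\section{Proofs of Nonexistence}\label{sec:nonexist}

We first describe one game and two properties of the noise under which it has no strong equilibrium. We then verify these properties in each of the remaining cases.

\subsection{A game with six states}

Let $\ell>0$, and let $\tau_0\le\tau\le T-\ell$ be stopping times. Let $E\in\cH_\tau$ be an event of positive probability on which $\tau_0<\tau$, and let $N$ be bounded and $\cH_\tau$-measurable. Denote by $\cL$ the space of bounded $\cH_\tau$-measurable random variables that vanish outside $E$. For a bounded random variable $\xi$, put
\[
K\xi=e^{-\tau}\int_{\tau_0}^\tau e^{2t}\,\bE[e^{-\tau}\xi\mid\cH_t]\,dt.
\]
Consider the following properties.
\begin{description}
\item[P1] If $\xi\in\cL$ and $\bE[\xi\mid\cH_t]=0$ for $dt\otimes\bP$-almost every $(t,\omega)$ with $\tau_0<t\le\tau$, then $\xi=0$.
\item[P2] For all $\xi,\eta\in\cL$, the event $E\cap\{K\xi\ne0,\ N=K\eta/K\xi\}$ is null.
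\end{description}

\begin{lemma}\label{lem:six}
If \textbf{P1} and \textbf{P2} hold, then some continuous-time game with six states has no strong equilibrium.
\end{lemma}

\begin{proof}
The states are $(i,x)\in\{1,2,3\}\times\{-1,1\}$, the distribution $m_0$ is uniform, and $A=[-1,1]$. Let
\[
c_t^1=c_t^2=\one_{\{\tau_0<t\le\tau\}},\qquad c_t^3=\one_{\{\tau<t\le\tau+\ell\}}.
\]
An agent never leaves her group $i$. Under the action $a$ she moves from $(i,x)$ to $(i,-x)$ at rate $c_t^i(1-xa)/2$, and her running reward is $-c_t^ia^2/2$. For a distribution $m$ let $z_i=3\sum_xx\,m(i,x)$, and set
\[
C=Nz_2-z_1,\qquad s=\clip(z_3/\kappa+C),\qquad\kappa=\int_0^\ell e^{-2u}\,du,
\]
where $\clip$ is the projection on $[-1,1]$. The terminal reward at $(i,x)$ is $x\xi_i$, where
\[
\xi_1=\one_E\,s,\qquad\xi_2=\one_E(1-s^2),\qquad\xi_3=s.
\]
Suppose that $(\alpha,m)$ is a strong equilibrium, and evaluate $z_i$, $C$, $s$, and $\xi_i$ at $m_T$.

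\emph{Step 1: best responses.} Under any policy, let $y_t$ and $\bar a_t$ be the mean sign and the mean action within group $i$. By \eqref{eq:kolm}, $\dot y_t=c_t^i(\bar a_t-y_t)$ and $y_0=0$. Hence $y_T=\int_0^Tc_t^iw_t^i\bar a_t\,dt$, where $w_t^i=\exp(-\int_t^Tc_u^i\,du)$. Let $Y^i$ be the predictable projection of $w^i\xi_i$. It takes values in $[-1,1]$, and $Y_t^i=\bE[w_t^i\xi_i\mid\cH_t]$ for almost every $(t,\omega)$. By Jensen's inequality, the payoff within the group is at most
\[
\bE\int_0^Tc_t^i\big(Y_t^i\bar a_t-\tfrac12\bar a_t^2\big)\,dt,
\]
with equality for the policy that plays $Y_t^i$ in both states. Optimality therefore forces $\bar a_t=Y_t^i$ almost everywhere on $\{c_t^i=1\}$. With $S_u=\bE[s\mid\cH_{\tau+u}]$, we obtain
\[
z_1=K\xi_1,\qquad z_2=K\xi_2,\qquad z_3=\int_0^\ell e^{-2(\ell-u)}S_u\,du.
\]

\emph{Step 2: $s$ is known at time $\tau$.} The variable $C$ is $\cH_\tau$-measurable. Since $S_0$ is the best $\cH_\tau$-measurable approximation of $s$ in $L^2$, and $\clip$ is $1$-Lipschitz,
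\[
\|s-S_0\|_2\le\|s-\clip(S_0+C)\|_2\le\|z_3/\kappa-S_0\|_2\le\frac1\kappa\int_0^\ell e^{-2(\ell-u)}\|S_u-S_0\|_2\,du.
\]
The last expression is an average of the numbers $\|S_u-S_0\|_2$. They are at most $\|s-S_0\|_2$, and by right-continuity they tend to $0$ as $u\downarrow0$. This is possible only if $s=S_0$. Consequently $\xi_1,\xi_2\in\cL$ and $s=\clip(s+C)$. The latter identity implies
\begin{equation}\label{eq:sign}
sC\ge0,\qquad\text{and}\qquad C=0\ \text{ on }\{|s|<1\}.
\end{equation}

\emph{Step 3: a contradiction.} A conditional expectation of a nonnegative random variable is almost surely positive where that variable is positive. Hence $K\xi_2>0$ on $\{\xi_2>0\}$. On this event $|s|<1$, so \eqref{eq:sign} gives $N=K\xi_1/K\xi_2$. By \textbf{P2} the event is null. Thus $\xi_2=0$, which means that $|s|=1$ on $E$, and $C=-K\xi_1$. By \eqref{eq:sign} and Fubini's theorem,
\[
0\ge\bE[\xi_1K\xi_1]=\bE\int_{\tau_0}^\tau e^{2t}\,\big(\bE[e^{-\tau}\xi_1\mid\cH_t]\big)^2dt.
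\]
Property \textbf{P1}, applied to $e^{-\tau}\xi_1$, gives $\xi_1=0$. But $|\xi_1|=1$ on $E$, and $\bP(E)>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mpp}: necessity}

We need a property of the Weierstrass function $\chi(u)=\sum_{j\ge1}2^{-j}\cos(2\pi\,32^ju)$.

\begin{lemma}\label{lem:rough}
Let $\psi_1,\psi_2$ be functions of bounded variation on $(0,1)$. The set on which $\psi_2\ne0$ and $\chi=\psi_1/\psi_2$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
Suppose not, and put $h_j=32^{-j}/2$. The ratio $\psi=\psi_1/\psi_2$ is differentiable at almost every point of the set. So there are a subset $B$ of positive measure and a constant $L$ such that $|\psi(u+h_j)-\psi(u)|\le Lh_j$ for all $u\in B$ and $j\ge L$. As $j\to\infty$, the proportion of points $u\in B$ with $u+h_j\in B$ tends to $1$, and the proportion with $|\cos(2\pi\,32^ju)|\ge\frac12$ tends to $\frac23$. For large $j$, choose $u\in B$ with both properties. The shift by $h_j$ does not change the terms of $\chi$ of index larger than $j$, and it reverses the sign of term $j$. Therefore
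\[
Lh_j\ge|\chi(u+h_j)-\chi(u)|\ge2^{-j}-\pi\,32^{-j}\sum_{i<j}16^i\ge\Big(1-\frac\pi{15}\Big)2^{-j},
\]
which fails for large $j$.
\end{proof}

Suppose that \textbf{A2} fails at $n$. Let $E_0\in\cG_n$ be the event that $T_{n+1}$ is not an atom of its conditional law given $\cF_n$. On $E_0$ we have $T_n<T_{n+1}<T$. On a part of $E_0$ that has positive probability, the conditional law of $\theta_{n+1}$ given $\cG_n$ has an atom. Every atom is a rational quantile, so there are a $\cG_n$-measurable $\bar\theta$ and $\ell\in(0,T)$ such that
\[
E=E_0\cap\{T_{n+1}\le T-\ell,\ \theta_{n+1}=\bar\theta\}
\]
has positive probability. Let $F$ be the conditional distribution function of $T_{n+1}$ given $\cF_n$, and set
\[
\tau_0=T_n\wedge(T-\ell),\qquad\tau=T_{n+1}\wedge(T-\ell),\qquad N=\one_E\,\chi(F(T_{n+1})).
\]
Both $E$ and $N$ are $\cH_\tau$-measurable, and $\tau_0=T_n<T_{n+1}=\tau$ on $E$. By Lemma~\ref{lem:six} it suffices to verify \textbf{P1} and \textbf{P2}.

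Let $\xi$ satisfy the hypothesis of \textbf{P1}. For all $t$ in a countable dense set and all $B\in\cF_n$, the integral of $\xi$ over $B\cap\{T_n<t\le T_{n+1}\}$ is zero. Indeed, this event belongs to $\cH_t$. It is contained in $\{\tau_0<t\le\tau\}$ if $t\le T-\ell$, and it is disjoint from $E$ otherwise. These events form a $\pi$-system that generates the trace of $\cG_n$ on $\{T_n<T_{n+1}\}$, and countably many of them cover that set. Hence $\bE[\xi\mid\cG_n]=0$. On the other hand, $\xi$ is $\cF_{n+1}$-measurable and $\theta_{n+1}=\bar\theta$ on $E$, so $\xi=\one_E\xi'$ for a bounded $\cG_n$-measurable $\xi'$. Thus $\bE[\xi^2]=\bE[\xi\xi']=0$, which proves \textbf{P1}.

Let now $\xi,\eta\in\cL$. The left limits of the martingale $\bE[e^{-\tau}\xi\mid\cH_t]$ form a predictable process, so on $(T_n,T_{n+1}]$ they coincide with a bounded $\cF_n\otimes\mathcal B([0,T])$-measurable process. Hence $K\xi=\psi_\xi(T_{n+1})$ on $E$, where $\psi_\xi$ is an $\cF_n$-measurable Lipschitz function on $[0,T]$. Likewise $K\eta=\psi_\eta(T_{n+1})$ on $E$. Condition on $\cF_n$. Then $T_{n+1}$ has the law of $F^{-1}(U)$, where $U$ is uniform on $(0,1)$ and $F^{-1}$ is the quantile function. Moreover, $F(F^{-1}(U))=U$ whenever $F^{-1}(U)$ is not an atom. The conditional probability of the event in \textbf{P2} is therefore at most the Lebesgue measure of
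\[
\Big\{u:\ \psi_\xi(F^{-1}(u))\ne0,\quad\chi(u)=\frac{\psi_\eta(F^{-1}(u))}{\psi_\xi(F^{-1}(u))}\Big\}.
\]
The composition of a Lipschitz function with a bounded monotone one has bounded variation, so this measure is zero by Lemma~\ref{lem:rough}. This proves \textbf{P2}.\qed

\subsection{Proof of Theorem~\ref{thm:levy}}

Let $(L_t)$ be a L\'evy process. Suppose first that it has no Gaussian part and that its L\'evy measure is finite. Its filtration is then generated by the marked point process of its jumps. The conditional laws of the jump times have no atoms below $T$, and the conditional law of each jump is the normalized L\'evy measure. So \textbf{A2} holds if and only if the L\'evy measure is nonatomic, the zero measure included, and Theorem~\ref{thm:mpp} applies.

In all other cases, the law of $L_t$ is nonatomic for every $t>0$ (Sato \cite[Theorem 27.4]{Sato}). Take $\tau_0=0$, $\tau=\ell=T/2$, and $E=\Omega$. Since $L_\tau=L_{\tau-}$ almost surely, $\cH_\tau$ is generated by $(\cH_t)_{t<\tau}$, and \textbf{P1} follows from martingale convergence.

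Put $t_j=\tau(1-4^{-j})$. The increment $L_{t_{j+1}}-L_{t_j}$ is nonatomic, so some Borel function $U_j$ of it is uniform on $[0,1]$. Let $N=\sum_{j\geq1}2^{-j}U_j$. For $\xi\in\cL$, define $K_j\xi$ as $K\xi$ with the integral stopped at $t_j$. It is $\cH_{t_j}$-measurable, and $K\xi-K_j\xi=O(4^{-j})$. Consequently, on the event in \textbf{P2},
\[
K_j\xi\ne0\quad\text{and}\quad|N-K_j\eta/K_j\xi|\le3^{-j}
\]
for all large $j$. Since $U_j$ is independent of $\cH_{t_j}\vee\sigma(U_i:i\ne j)$, for a given $j$ this has probability at most $2(2/3)^j$. Hence \textbf{P2} holds, and Lemma~\ref{lem:six} yields a game with no strong equilibrium.\qed

\subsection{Countably many states}

\begin{proposition}\label{prop:countable}
If $X$ is allowed to be countable in Definition~\ref{def:discrete}, then there is a two-stage game with $\cG_n=\cF_n$ that has no strong equilibrium.
\end{proposition}

\begin{proof}
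Let $\cF_0$ be trivial, let $\cF_1$ be generated by a uniform $\theta\in[0,1]$, and let $A=[-1,1]$. There is an absorbing state $*$ of mass $\frac13$. For $i\in\{1,2\}$ and $j\ge0$ there is a group of mass $2^{-j}/6$, with states $(i,j,x)$, $x=\pm1$. At stage $0$, a member of such a group who plays $a$ pays $a^2/2$ and receives a new sign with mean $a$. At stage $1$, set
\[
z_i=6\sum_{j,x}\theta^jx\,\nu(\{(i,j,x)\}\times A),\qquad s=\clip\Big(3\int_{\{*\}\times A}a\,d\nu\Big),
\]
and let $C=\chi(\theta)z_2-z_1$, $\xi_1=s$, and $\xi_2=1-s^2$. The reward is $aC$ at $*$ and $x\theta^j\xi_i$ at $(i,j,x)$. All other rewards are zero.

In a strong equilibrium, group $(i,j)$ plays $\bE[\theta^j\xi_i]$ at stage $0$. Hence $z_i=\sum_j2^{-j}\theta^j\,\bE[\theta^j\xi_i]$, a smooth function of $\theta$. Optimality at $*$ gives \eqref{eq:sign}. If $\bP(|s|<1)>0$, then $z_2\ge\bE\xi_2>0$ and $\chi(\theta)=z_1/z_2$ with positive probability, contrary to Lemma~\ref{lem:rough}. So $|s|=1$ and $z_2=0$. Now \eqref{eq:sign} gives $0\ge\bE[sz_1]=\sum_j2^{-j}(\bE[\theta^js])^2$. Thus $s$, which is a function of $\theta$, is orthogonal to all polynomials in $\theta$. Hence $s=0$, a contradiction.
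\end{proof}

\section{Discussion}\label{sec:disc}

We close with three questions that our results leave open.

\paragraph*{General filtrations.}
Theorems~\ref{thm:mpp} and~\ref{thm:levy} exhibit two obstructions: a shock at a diffuse date whose mark has an atom, and nonatomic news that accumulates just before a date. It would be interesting to characterize all countably generated filtrations that guarantee strong equilibria.

\paragraph*{Markov equilibria.}
The equilibria we construct depend on the history of the shocks, because each stage honors the expectations formed at the previous one. When the data and the noise are Markovian, one may ask for an equilibrium that depends only on the date, the current shock, and the current distribution of states. Our method does not provide one.

\paragraph*{Infinite state spaces.}
The proof of Theorem~\ref{thm:discrete} needs only compactness for the distribution of the population. It is the value function that must lie in a finite-dimensional space. Proposition~\ref{prop:countable} shows that some restriction of this kind is needed. It does not rule out models with a continuum of states whose value functions have finitely many parameters, such as linear-quadratic games with a nonlinear dependence on the population.

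\end{document}
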